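# The exact phase transition of PhaseLift

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the sharp number of Gaussian measurements at which PhaseLift recovers a signal. The result covers real and complex measurements, every fixed rank, and both the trace-minimization and the feasibility program. Each threshold is the value of an explicit problem in two scalar random variables. Above it, recovery is exact and stable. Below it, the error is bounded away from zero. The two values claimed in the literature for real phase retrieval, $2n$ and $3n$, are both incorrect.

## 1. Introduction

Let $\mathbb F=\mathbb R$ or $\mathbb C$, and let $\beta=\dim_{\mathbb R}\mathbb F$. Let $A\in\mathbb F^{m\times n}$ have independent standard Gaussian entries ($\mathbb E|A_{ij}|^2=1$) and rows $a_i$. Put $\mathcal A(X)=(a_iXa_i^*)_{i\le m}$.

We observe $\mathcal A(X_0)$, where $X_0\succeq0$ is deterministic and has fixed rank $r$. Phase retrieval is the case $X_0=xx^*$. The two forms of PhaseLift are

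$$\text{(tr)}\quad \min\operatorname{tr}X\ \text{ subject to }X\succeq0,\ \mathcal A(X)=\mathcal A(X_0),$$

$$\text{(fe)}\quad \text{find }X\succeq0\ \text{ with }\mathcal A(X)=\mathcal A(X_0).$$

### Previous results

Dhifallah, Thrampoulidis and Lu [1] found the exact phase transition of real PhaseMax, a linear program that needs an initial guess correlated with the signal. We answer the same question for the standard convex relaxation, which needs no initial guess.

Candès, Strohmer and Voroninski [2] proved that $O(n\log n)$ measurements suffice for (tr), and Demanet and Hand [3] did so for (fe). Candès and Li [4] reduced this to $Cn$ for a large constant $C$. For rank $r$, $Crn$ measurements suffice [5].

Sharp thresholds are known when the matrices $a_i^*a_i$ are replaced by full Gaussian matrices [6], and for ellipsoid fitting, where $m\asymp n^2$ (see, for example, [7]). For real PhaseLift there are two incompatible claims.

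* Abbasi, Salehi and Hassibi [8, Corollary 3] state, by a universality argument, that (tr) succeeds when $m/n>3r$. They conclude that the threshold for phase retrieval is $3n$.
* Sarao Mannelli, Vanden-Eijnden and Zdeborová [9, Theorem 3.1] state that for $r=1$ and $m/n>2$, (fe) has a unique solution with probability bounded away from zero.

I know of no earlier sharp threshold in the complex case.

### New results

Put $k=\beta r$. Let $\chi>0$ and $\zeta$ be independent, with $k\chi^2$ chi-squared on $k$ degrees of freedom and $\zeta\sim N(0,1)$. For $\bullet\in\{\mathrm{tr},\mathrm{fe}\}$ define

$$\gamma_\bullet=\inf_{R,c,\rho}\ \max\left\{\frac1{\rho^2}\,\mathbb E\Big(\frac{R^2}{\chi}-c\chi-\rho\zeta\Big)^2,\ \ k\,\mathbb E(R-1)^2\right\},\qquad \alpha_\bullet(k)=\frac{k}{\gamma_\bullet}.\tag{1}$$

The infimum is over functions $R=R(\chi,\zeta)\ge0$ and numbers $\rho>0$, with $c\ge1$ for (tr) and $c\in\mathbb R$ for (fe). Lemma 4 reduces (1) to finitely many equations.

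We write "whp" for "with probability tending to one", $\|\cdot\|_*$ for the nuclear norm, and $\lambda_r(X_0)$ for the smallest nonzero eigenvalue of $X_0$.

**Theorem 1.** Let $m/n\to\alpha\in(0,\infty)$. There are constants $C,c_0>0$, depending only on $\mathbb F,r,\alpha$, with the following properties.

**(a)** If $\alpha>\alpha_{\rm tr}(k)$, then whp every $X\succeq0$ satisfies
$$\|X-X_0\|_*\le \frac Cm\|\mathcal A(X)-\mathcal A(X_0)\|_1+C(\operatorname{tr}X-\operatorname{tr}X_0)_+ .$$
If $\alpha>\alpha_{\rm fe}(k)$, the same holds without the last term. Thus $X_0$ is the unique solution of each program above its threshold.

**(b)** If $\alpha<\alpha_{\rm tr}(k)$, then whp every solution $X$ of (tr) has $\|X-X_0\|\ge c_0\lambda_r(X_0)$. If $\alpha<\alpha_{\rm fe}(k)$, then whp some solution of (fe) does.

**Theorem 2.** For every $k$ we have $2k<\alpha_{\rm tr}(k)<\alpha_{\rm fe}(k)<\infty$. Both thresholds are $(3+o(1))k$ as $k\to\infty$. Moreover,
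$$3.1<\alpha_{\rm tr}(1)<\alpha_{\rm fe}(1)<3.5,\qquad 6<\alpha_{\rm tr}(2)<\alpha_{\rm fe}(2)<6.35 .$$

Low-order quadrature gives the following approximate values. They are not certified, and no proof uses them.

| | $\alpha_{\rm tr}$ | $\alpha_{\rm fe}$ |
|---|---|---|
| real phase retrieval ($k=1$) | 3.15 | 3.31 |
| complex phase retrieval ($k=2$) | 6.05 | 6.18 |

The theorems have three consequences.

* For real phase retrieval with $m/n\to\alpha\le3.1$, both programs fail whp. Hence the statements quoted from [8] and [9] are false. The prediction $3rn$ is correct asymptotically as the rank grows.
* Trace minimization strictly lowers the threshold.
* Complex rank $r$ has the same thresholds as real rank $2r$.

The theorems concern a fixed signal. We do not determine the threshold for recovering all signals simultaneously.

### Method

Below the threshold we construct a competing feasible matrix, and above it a dual certificate. Both are built from finitely many adaptive products with $A$ and $A^*$. The main difficulty is that the certificate depends on $A$, so it could have an isolated negative eigenvalue. Lemma 8 reduces this question to a scalar inequality, which Lemma 5 proves.

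The conditioning method and the overlap recursion go back to Bolthausen [10], and our form of the conditioning is close to Lu's [11]. Montanari and Zhou [12] use such iterations to realize prescribed projections of a Gaussian cloud. Controlling a Hessian after such conditioning follows Celentano [13]. Inexact certificates for PhaseLift come from [2, 4].

## 2. The scalar problem

Fix one of the two programs and write $\gamma=\gamma_\bullet$. Let
$$\mu_s=\mathbb E\chi^s=(2/k)^{s/2}\,\Gamma\big(\tfrac{k+s}2\big)\big/\Gamma\big(\tfrac k2\big).$$
For $\lambda>-1$ put $\phi=\lambda/(1+\lambda)$. Completing the square gives, in any Hilbert space,

$$\lambda|x+y|^2+|y|^2\ge\phi|x|^2.\tag{2}$$

Call $\lambda(\chi,\zeta)>-1$ *admissible* if $0<\mathbb E\chi^2\lambda^2<\infty$, $\phi$ is integrable, $\mathbb E\chi\lambda\zeta\le0$, and $\theta:=-\mathbb E\chi^2\lambda$ is zero for (fe) or nonnegative for (tr). Define
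$$\Gamma_1(\lambda)=\frac{(\mathbb E\chi\lambda\zeta)^2}{\mathbb E\chi^2\lambda^2},\qquad \Gamma_2(\lambda)=k(\theta+\mathbb E\phi).$$

**Lemma 3.** Every admissible $\lambda$ satisfies $\gamma\ge\min\{\Gamma_1(\lambda),\Gamma_2(\lambda)\}$.

*Proof.* Let $g'$ be this minimum, and suppose that $(R,c,\rho)$ has value $g<g'$ in (1). Write $R^2=c\chi^2+\chi(\rho\zeta+d)$. By (2) and Cauchy–Schwarz,
$$\frac{g'-g}k-\theta\le\mathbb E\lambda R^2\le-c\theta+\rho\|\chi\lambda\|_2(\sqrt g-\sqrt{g'}).$$
This is impossible, since $c\theta\ge\theta$. ∎

Take $1+\lambda=\chi^{-2/3}e^{-\sqrt\tau\zeta-\tau/2}/\mu_{4/3}$, for which $\theta=0$. For both programs and every $\tau>0$,

$$\gamma\ge\min\left\{\frac{\tau\mu_{1/3}^2}{e^\tau\mu_{2/3}-\mu_{4/3}^2},\ k\big(1-e^\tau\mu_{2/3}\mu_{4/3}\big)\right\}.\tag{3}$$

Taking $\tau$ small shows that $\gamma>0$.

**Lemma 4.** We have $\gamma<1/2$, and the infimum in (1) is attained. At an optimizer there is $\nu>0$ such that $R$ is the positive root of

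$$\frac{R^2}\chi-\frac{\nu\chi}R=w:=(c-\nu)\chi+\rho\zeta.\tag{4}$$

Put $\lambda=1/R-1$, $\theta=-\mathbb E\chi^2\lambda$ and $d=\nu\chi\lambda=R^2/\chi-c\chi-\rho\zeta$. Then

$$\mathbb Ed^2=\gamma\rho^2,\qquad\mathbb E\zeta d=-\gamma\rho,\qquad k\,\mathbb E(R-1)^2=\gamma,\tag{5}$$

with $\theta=0$ for (fe) and $c=1$ for (tr). Any solution of this system has the value of $\gamma$ given by (1). Furthermore, $\Gamma_1(\lambda)=\Gamma_2(\lambda)=\gamma$, and

$$\mathbb ER^2=c-\nu\theta,\qquad \mathbb ER=1+\theta-\frac\gamma k,\qquad\begin{cases}c=1-\gamma/k&\text{for (fe)},\\ \theta=\gamma/(k(\nu+2))&\text{for (tr)}.\end{cases}\tag{6}$$

*Proof.* **An upper bound.** We claim that

$$\gamma<k\,\mathbb E(\sqrt c\,\chi-1)^2\quad\text{for every allowed }c>0.\tag{7}$$

Let $\Omega=\{h<\chi<1/h,\ |\zeta|<1/h\}$ and take
$$R^2/\chi=c\chi+\rho\big(\zeta+h(1-\sqrt c\,\chi)\big)1_\Omega .$$
The first entry in (1) does not depend on $\rho$ and tends to $0$ with $h$. For fixed $h$, the derivative of $\mathbb E(R-1)^2$ at $\rho=0$ is $-hc^{-1/2}\mathbb E(1-\sqrt c\chi)^21_\Omega<0$. This proves (7).

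With $c=1$ we get $\gamma<2k(1-\mu_1)$. The sequence $b_k=\mu_1/(1-\frac1{4k})$ tends to $1$, and
$$\Big(\frac{b_{k+2}}{b_k}\Big)^2=1-\frac{4k^2+11k-2}{k^3(4k+7)^2}<1 .$$
Hence $b_k>1$ and $\gamma<1/2$.

**Existence.** Use the variable $y=R^2/\chi\in L^2$, $y\ge0$, and allow $\rho=0$. The functions
$$\Psi_1=\|y-c\chi-\rho\zeta\|_2-\sqrt\gamma\rho,\qquad\Psi_2=k\,\mathbb E(\sqrt{\chi y}-1)^2-\gamma$$
are convex and continuous, hence weakly lower semicontinuous.

Along a minimizing sequence, $\mathbb E\chi y$ is bounded and $|c|\le C+\rho$. If $\rho\to\infty$, then $y/\rho$ is bounded in $L^2$. Its weak limit points are nonnegative and orthogonal to $\chi$, so they vanish. This gives $\|c_\infty\chi+\zeta\|_2\le\sqrt\gamma<1$ for some $c_\infty$, which is impossible. The sequence therefore has a weak limit point with $\Psi_1,\Psi_2\le0$. By (7) and $\gamma<k$, this point has $\rho>0$.

**Optimality conditions.** No point makes both $\Psi_i$ negative. By separation in $\mathbb R^2$, some nonzero nonnegative combination of $\Psi_1,\Psi_2$ is everywhere nonnegative. Each $\Psi_i$ takes negative values: use $y=(c\chi+\zeta)_+$ with $\rho=1$ and $c$ large, or $y=1_{\chi>h}/\chi$ with $h$ small. So both coefficients are positive. The optimizer has $\Psi_1=\Psi_2=0$ and minimizes the combination.

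Since $\|d\|_2>0$, the optimal $y$ also minimizes
$$\frac{(y-c\chi-\rho\zeta)^2}{2\nu}+(\sqrt{\chi y}-1)^2$$
pointwise, for some $\nu>0$. This is (4). Variation in $\rho$ completes (5). Variation in $c$ gives $\theta=0$ for (fe), and $\theta\ge0$, $\theta(c-1)=0$ for (tr).

**The identities.** By (4), both $R^2/\chi$ and $\nu\chi/R$ are at most $|w|+(\nu^2\chi)^{1/3}$, so they have all moments. From $R^2=c\chi^2+\chi(\rho\zeta+d)$ and (5),
$$\mathbb ER^2=c-\nu\theta,\qquad\mathbb ER(1-R)=\mathbb E\lambda R^2=-c\theta=-\theta .$$
With (5), these give the formula for $\mathbb ER$. If $\theta=0$, they give $c=1-\gamma/k<1$. So for (tr) we have $\theta>0$ and $c=1$, and (6) follows. Equations (5) and (6) give $\Gamma_1=\Gamma_2=\gamma$.

The same computation applies to any solution of the system, and Lemma 3 then shows that the solution is optimal. ∎

**Proof of Theorem 2.** Clearly $\gamma_{\rm fe}\le\gamma_{\rm tr}$. If equality held, the optimizer for (tr) would be an optimizer for (fe) with $c=1$, contrary to (6).

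For upper bounds on $\gamma_{\rm tr}$, take $c=1$ and $R=\sqrt\chi\,|u+v\sqrt\chi+h\zeta|$. The two entries in (1) are at most
$$\rho^{-2}\Big[\mathbb E\big(u^2+h^2+2uv\sqrt\chi+(v^2-1)\chi\big)^2+\mathbb E\big(2hu+2hv\sqrt\chi-\rho\big)^2+2h^4\Big]$$
and
$$k\big[(u^2+h^2-2v)\mu_1+2uv\mu_{3/2}-2u\mu_{1/2}+v^2+1\big].$$
The moments, to six decimals, are:

| $k$ | $\mu_{1/3}$ | $\mu_{1/2}$ | $\mu_{2/3}$ | $\mu_1$ | $\mu_{4/3}$ | $\mu_{3/2}$ |
|---|---|---|---|---|---|---|
| 1 | .857538 | .822179 | .802380 | .797885 | .830861 | .860040 |
| 2 | .927719 | .906402 | .892980 | .886227 | .902745 | .919063 |

* For $k=1$, take $(u,v,h,\rho)=(.45,.55,.25,2/3)$. The two expressions are below $.3209$ and $.3221$. In (3), $\tau=.066$ gives $\gamma>.287$.
* For $k=2$, take $(.58,.42,.212,.61)$. The two expressions are below $.3328$ and $.3326$. In (3), $\tau=.044$ gives $\gamma>.315$.

As $k\to\infty$, take $(u,v,h,\rho)=(\frac23,\frac13,\frac1{3\sqrt k},\frac1{\sqrt k})$. Since $k\mathbb E(\chi-1)^2\to\frac12$ and $\mathbb E(\chi-1)^4=O(k^{-2})$, expansion at $\chi=1$ shows that both expressions tend to $\frac29+\frac19=\frac13$. Since $\mu_s=1+\frac{s(s-2)}{4k}+o(1/k)$, the bound (3) with $\tau=\frac1{9k}$ also tends to $\frac13$. ∎

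### The inequality that excludes a negative eigenvalue

At the optimizer, let primes denote derivatives in $w$ at fixed $\chi$. Put $p=\nu\chi^2/(2R^3+\nu\chi^2)\in(0,1)$. From (4),

$$R'=\frac{\chi R^2}{2R^3+\nu\chi^2},\qquad R''=\frac{p(1-p)(3p-1)}{2\nu},\qquad d'=-p .\tag{8}$$

Gaussian integration by parts in (5) gives $\mathbb Ep=\gamma$. Hence

$$\rho^{-2}\,\mathbb E(\partial_\zeta d)^2=\mathbb Ep^2<\gamma.\tag{9}$$

**Lemma 5.** At the optimizer, with $\phi=1-R$, there is $t\in\mathbb R$ such that

$$\theta t^2+\mathbb E\,\phi\big((\zeta-t\chi)^2-1\big)>0.\tag{10}$$

*Proof.* Put
$$M_0=\mathbb E\chi^2R-1-\theta=\mathbb E\frac{\chi^2(1-R)^2}R>0,\qquad M_1=\mathbb E\chi R',\qquad M_2=\mathbb ER''.$$
By integration by parts, the left side of (10) is $-M_0t^2+2\rho M_1t-\rho^2M_2$. We must show that $M_0M_2<M_1^2$.

Apply Hölder's inequality to the cube root of $\chi^4=(\chi R')(2R^2+\nu\chi^2/R)(\chi^2/R)$. Since $\mathbb E\chi^2/R=1-\theta$, this gives
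$$M_1\ge\mu_{4/3}^3/\Theta,\qquad\Theta=(1-\theta)(2c+\nu-3\nu\theta).$$
The variable $\chi^2$ is a mean of $k$ i.i.d. variables, so it decreases in convex order with $k$. Thus $\mu_{4/3}$ increases with $k$, and by the table it suffices to prove

$$M_0M_2\Theta^2<.328\quad(k=1),\qquad M_0M_2\Theta^2<.54\quad(k\ge2).\tag{11}$$

For $k=1$ we use $.28\le\gamma\le1/3$, which follows from Theorem 2.

**A bound on $M_0$.** By (6),
$$M_0=\operatorname{Cov}(\chi^2,R)-\frac\gamma k\le\sqrt{\frac{2\operatorname{Var}R}k}-\frac\gamma k,\qquad \operatorname{Var}R=\frac\gamma k-\Big(\frac\gamma k-\theta\Big)^2 .$$
Therefore:

* for every $k$, $M_0\le(\sqrt{2\gamma}-\gamma)/k\le1/(2k)$;
* for $k=1$ and (fe), $M_0\le\sqrt{2\gamma(1-\gamma)}-\gamma<.37$;
* for $k=1$ and (tr), $\theta\le\gamma/2$, so $M_0\le\sqrt{2\gamma-\gamma^2/2}-\gamma<.45$.

**Two bounds on $M_2$.** Since $(1-p)(3p-1)\le1/3$,

$$M_2\le\frac\gamma{6\nu}.\tag{12}$$

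Now suppose $b=c-\nu>0$, and let $f_*$ be the supremum of the density of $\chi$. Integration by parts gives
$$\rho M_2=\mathbb E\,\zeta_+\big(R'(b\chi+\rho\zeta)-R'(b\chi-\rho\zeta)\big).$$
For $w>0$ we have $p<1/3$ and $R^2\ge\chi w$. So on $w>0$, $R'$ is decreasing and at most $\frac12\sqrt{\chi/w}$. The event $\rho\zeta\le b\chi$ therefore contributes at most zero, and
$$\rho M_2\le f_*\,\mathbb E\Big[\frac{\zeta_+}2\int_0^{\rho\zeta_+/b}\sqrt{\frac x{bx+\rho\zeta}}\,dx\Big]=\frac{\rho f_*}{4b^{3/2}}\int_0^1\sqrt{\frac x{1+x}}\,dx .$$
The last integral is $\sqrt2-\log(1+\sqrt2)<8/15$. Hence

$$M_2\le\tfrac2{15}f_*\,(c-\nu)^{-3/2}.\tag{13}$$

For $k=1$, $f_*=\sqrt{2/\pi}$, so the coefficient is below $.1064$. For $k\ge2$, Stirling's lower bound shows that the density is at most
$$\sqrt{k/\pi}\,x^{k-1}e^{k(1-x^2)/2}\le\sqrt{k/\pi}\,xe^{1-x^2}\le\sqrt{ek/(2\pi)} .$$

**A bound on $\nu$.** The inequality $1+2s^3\ge3s^2$, with $s=R(\nu\chi^2)^{-1/3}$, gives $1-p\le\frac23R(\nu\chi^2)^{-1/3}$. Also $\mathbb ER^2\le1$ by (6).

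For $k\ge2$, convex order gives $\mathbb E\chi^{-4/3}\le\Gamma(1/3)<2.68$. By Cauchy–Schwarz, $\frac12\le1-\gamma\le\frac23\nu^{-1/3}\sqrt{2.68}$. So $\nu<11$.

For $k=1$, the law of $\chi$ weighted by $1-p$ has mass at least $2/3$ and density at most $4/5$. Hence
$$\tfrac23\nu^{-1/3}\ge\mathbb E\chi^{2/3}(1-p)\ge\tfrac45\int_0^{5/6}x^{2/3}dx>.354,$$
and $\nu<7$.

**Verification of (11).** Functions of the form $(K+\nu)^2/\nu$ are convex, so it suffices to check them at endpoints.

*Case $k\ge2$.* Here $\Theta\le2+\nu$ and $c>3/4$. For $.2\le\nu\le11$, (12) gives
$$M_0M_2\Theta^2\le\frac{(2+\nu)^2}{48\nu}<.51 .$$
For $\nu<.2$, (13) gives the bound $\frac1{15}\sqrt{e/(4\pi)}\,(.55)^{-3/2}(2.2)^2<.37$.

*Case $k=1$, (fe).* Here $2/3\le c\le.72$ and $\Theta\le1.44+\nu$. For $.18\le\nu\le7$, (12) gives
$$M_0M_2\Theta^2\le\frac{.37\,(1.44+\nu)^2}{18\nu}<.30 .$$
For $\nu<.18$, (13) gives the bound $(.37)(.1064)(.486)^{-3/2}(1.62)^2<.31$.

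*Case $k=1$, (tr).* Here $\Theta\le(1-\theta)(2+\nu)=2+\nu-\gamma$, and $\gamma(2+\nu-\gamma)^2$ increases in $\gamma\le1/3$. For $.3\le\nu\le7$, (12) gives
$$M_0M_2\Theta^2\le\frac{.45\,(5/3+\nu)^2}{18\nu}<.323 .$$
For $\nu<.3$ we have $\theta>.12$, so $\Theta\le.88\,(2+.3\cdot.64)<1.93$. Then (13) gives the bound $(.45)(.1064)(.7)^{-3/2}(1.93)^2<.31$. ∎

## 3. Exploring the Gaussian matrix

By unitary invariance assume $X_0=\Sigma\oplus0$, where $\Sigma\succ0$ has size $r$. Write $A=[Q\ \ G]$, $a_i=(q_i,g_i)$ and $N=n-r$. In this section $m/n\to\alpha$.

Let $q\in\mathbb F^r$ and $\mathsf z=(z_1,\dots,z_T)\in\mathbb F^T$ be independent standard Gaussian row vectors. A *scheme* is a row $\mathsf f=(f_1,\dots,f_T)$ of $\mathbb F$-valued functions such that $f_j$ depends only on $(q,z_1,\dots,z_{j-1})$ and the nonzero $f_j$ are orthonormal in $L^2$. Step $j$ is *fresh* if $f_j=0$. Schemes do not depend on $n$.

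**Lemma 6.** For every scheme, on an enlarged probability space, there exist:

* $Z\in\mathbb F^{m\times T}$ such that $[Q\ \ Z]$ is standard Gaussian;
* $U\in\mathbb F^{N\times T}$ with $U^*U=I$, and an orthogonal projection $P$ on $\mathbb F^m$ of corank at most $T$;
* a standard Gaussian matrix $\tilde G$ independent of $(Q,Z,U,P)$.

Let $F\in\mathbb F^{m\times T}$ be obtained by evaluating $\mathsf f$ on the rows of $[Q\ \ Z]$. Then, in operator norm,

$$PF=o_{\mathbb P}(\sqrt m),\qquad G=(Z+\alpha^{-1/2}F)U^*+P\tilde G(I-UU^*)+o_{\mathbb P}(\sqrt m).\tag{14}$$

*Proof.* Reveal $Q$. We maintain projections $P,P'$, initially identities, such that $PGP'$ is a standard Gaussian block conditionally on everything revealed. At step $j$ the column $F_j$ is already known. Do the following.

1. If $f_j\ne0$, let $e$ be the unit vector along $PF_j$ (any unit vector in the range of $P$ if $PF_j=0$). Reveal $P'G^*e$, and add an independent standard Gaussian vector in $\ker P'$ to obtain $h_j$. Replace $P$ by $P-ee^*$. If $f_j=0$, let $h_j$ be an independent standard Gaussian vector.
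2. Let $u_j$ be the unit vector along $P'h_j$. Reveal $PGu_j$, and add an independent standard Gaussian vector in $\ker P$ to obtain $Z_j$. Replace $P'$ by $P'-u_ju_j^*$.

The remaining block is still conditionally standard Gaussian. Each of $h_j$ and $Z_j$ is standard Gaussian and independent of its past.

The law of large numbers gives $e=F_j/\sqrt m+o_{\mathbb P}(1)$ and $h_j=\sqrt N u_j+o_{\mathbb P}(\sqrt N)$. The added vectors have norm $O_{\mathbb P}(1)$. So step $j$ removes $(Z_j+\alpha^{-1/2}F_j)u_j^*+o_{\mathbb P}(\sqrt m)$ from $PGP'$. Sum over $j$, and complete the last block with independent Gaussians to obtain $\tilde G$. ∎

Call $\delta:\mathbb F^r\times\mathbb F^r\to\mathbb F^r$ *equivariant* if $\delta(qO,zO)=\delta(q,z)O$ for every unitary $O$ over $\mathbb F$. Write $\partial_z\delta$ for the real $k\times k$ Jacobian.

**Lemma 7.** Let $\delta$ be equivariant and locally Lipschitz in $z$. For independent standard Gaussian $q,z$, suppose
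$$s:=\frac\alpha r\,\mathbb E|\delta|^2\le1,\qquad s':=\frac\alpha k\,\mathbb E\|\partial_z\delta\|_F^2<1 .$$
For every $\eta>0$ there are a scheme and $B\in\mathbb F^{T\times r}$ with $B^*B=I$ such that $z=\mathsf zB$ satisfies
$$\|\alpha^{-1/2}\mathsf fB-\delta(q,z)\|_2\le\eta .$$
If $s=1$, the rows of $B$ at fresh steps vanish.

*Proof.* Start with $2r$ fresh steps, giving independent vectors $z^\circ,z^{(0)}\in\mathbb F^r$. Given $z^{(j)}$, put $\delta_j=\delta(q,z^{(j)})$. By Gram–Schmidt, append steps until $\sqrt\alpha\,\delta_j=\mathsf fC_j$ for a matrix $C_j$ whose rows vanish at fresh steps. Set
$$z^{(j+1)}=\sqrt{1-s}\,z^\circ+\mathsf zC_j=:\mathsf zB_{j+1}.$$
Then $\alpha^{-1/2}\mathsf fB_{j+1}=\delta_j$, and
$$\mathbb E\,z^{(i+1)*}z^{(j+1)}=(1-s)I+\alpha\,\mathbb E\,\delta_i^*\delta_j .$$

By induction, each $z^{(j)}$ is standard Gaussian, and $\mathbb Ez^{(j)*}z^{(j+1)}=x_jI$ with $x_j$ real and $x_0=0$. Indeed, equivariance makes $\mathbb E\delta_j^*\delta_j$ and $\mathbb E\delta_j^*\delta_{j+1}$ scalar. Exchangeability of $z^{(j)},z^{(j+1)}$ makes the second one real.

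For $x_j\in[0,1]$, expand $\delta$ in Hermite polynomials in $z$ and use $1-x^l\le l(1-x)$. This gives
$$1-x_{j+1}=\frac\alpha{2r}\mathbb E|\delta_j-\delta_{j+1}|^2\le s'(1-x_j).$$
So $x_j$ stays in $[0,1]$ and $\|\delta_j-\delta_{j+1}\|_2\to0$. Take $B=B_{j+1}$ with $j$ large. ∎

We use the following special case of a theorem of Bandeira, Boedihardjo and van Handel [14, Theorem 2.1].

> Let $\mathcal L=L_0+\sum_j\xi_jL_j$, with deterministic Hermitian $L_j$ of size $O(n)$ and independent real standard Gaussians $\xi_j$. Suppose that $\|\sum_{j\ge1}L_j^2\|=O(1)$ and that the covariance matrix of the entries of $\mathcal L$ has norm $O(1/n)$. Let $\mathcal L_{\rm free}=L_0\otimes1+\sum_jL_j\otimes s_j$, with $s_j$ free semicircular variables. Then whp the spectrum of $\mathcal L$ lies within $o(1)$ of the spectrum of $\mathcal L_{\rm free}$.

We realize $s_j=\ell_j+\ell_j^*$ on full Fock space, where $\ell_i^*\ell_j=1_{i=j}$.

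**Lemma 8.** Fix a scheme and a bounded function $\lambda(q,\mathsf z)>-1$ with $\mathbb E\phi^4<\infty$. Let $\lambda_i$ be its value on row $i$ of $[Q\ \ Z]$. Uniformly over columns $x\in\mathbb F^r$ and $w\in\mathbb F^N$, with $b=U^*w$,
$$\frac1m\sum_i\lambda_i|q_ix+g_iw|^2\ge\mathbb E\,\phi|qx+\mathsf zb|^2+(|w|^2-|b|^2)\,\mathbb E\phi-\frac{|w|^2}\alpha-o_{\mathbb P}(1)(|x|^2+|w|^2).$$
The expectations on the right are over $(q,\mathsf z)$ only.

*Proof.* Let $\Lambda=\operatorname{diag}(\lambda_i)$, $\Phi=\Lambda(I+\Lambda)^{-1}$ and $\Pi=0\oplus(I-UU^*)$. By (14), $A/\sqrt m=\hat A+o_{\mathbb P}(1)$, where $\hat A=Y+J+\sum_j\xi_jE_j$ and
$$Y=\frac{[Q\ \ ZU^*]}{\sqrt m},\qquad J=\frac{[0\ \ (I-P)FU^*]}{\sqrt{\alpha m}},\qquad\sum_j\xi_jE_j=\frac{[0\ \ P\tilde G(I-UU^*)]}{\sqrt m}.$$
Put $\Delta=Y^*\Phi Y+(\mathbb E\phi)\Pi-\alpha^{-1}(0\oplus I)$. By the law of large numbers, it suffices to prove $\hat A^*\Lambda\hat A\succeq\Delta-o_{\mathbb P}(1)$.

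Condition on $(Q,Z,U,P)$. We may assume that
$$\|Y\|+\|\Delta\|+\|\Phi Y\|_F=O(1),\qquad\|J\|^2\le\frac1\alpha+o(1),\qquad\frac{\operatorname{tr}(P\Phi P)}m=\mathbb E\phi+o(1).$$
The last estimate uses $\max_i|\phi_i|=o_{\mathbb P}(m)$.

**The free model.** Write $\hat A_{\rm free}=(Y+L)+(J+K)$, where $L=\sum E_j\otimes\ell_j$ and $K=\sum E_j\otimes\ell_j^*$. For every matrix $M$,
$$L^*ML=\frac{\operatorname{tr}(PMP)}m\,\Pi,\qquad KK^*=\frac{N-T}m\,P .$$
The ranges of $J$ and $K$ are orthogonal, $J\Pi=0$, and $K=K\Pi$. Hence
$$(J+K)^*(J+K)\preceq(\alpha^{-1}+o(1))(0\oplus I).$$
Also $\|Y^*\Phi L\|^2\le\|\Phi Y\|_F^2/m=o(1)$. Applying (2) in each row,
$$\hat A_{\rm free}^*\Lambda\hat A_{\rm free}\succeq(Y+L)^*\Phi(Y+L)-(J+K)^*(J+K)\succeq\Delta-o(1).$$

**Transfer to $\hat A$.** With the convention $\operatorname{sgn}0=1$, set
$$\mathcal L(\tau)=\begin{pmatrix}\tau I-\Delta&\hat A^*|\Lambda|^{1/2}\\ |\Lambda|^{1/2}\hat A&-\operatorname{sgn}\Lambda\end{pmatrix}.$$
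Its Schur complement is $\tau I-\Delta+\hat A^*\Lambda\hat A$. It satisfies the hypotheses of the quoted theorem, because $\Lambda$ is bounded.

Fix $\varepsilon>0$, and choose $C$ with $\|\hat A^*\Lambda\hat A-\Delta\|<C$ whp. The block inverse formula bounds $\|\mathcal L_{\rm free}(\tau)^{-1}\|$ by a constant $C_\varepsilon$ for all $\tau\in[\varepsilon,C]$. By the quoted theorem, whp $\|\mathcal L(\tau)^{-1}\|\le2C_\varepsilon$ on a grid of mesh $1/(4C_\varepsilon)$. So $\mathcal L(\tau)$ is invertible on the whole interval, and $\hat A^*\Lambda\hat A-\Delta\succeq-\varepsilon I$. ∎

From now on we realize the variables of Section 2 as
$$\hat q=q/|q|,\qquad\chi=|q|/\sqrt r,\qquad\zeta=\sqrt\beta\,\operatorname{Re}(z\hat q^*).$$
For a real function $D(\chi,\zeta)$, the map $\delta=\hat qD/\sqrt\beta$ is equivariant, and

$$\frac{\mathbb E|\delta|^2}r=\frac{\mathbb ED^2}k,\qquad\mathbb E\|\partial_z\delta\|_F^2=\mathbb E(\partial_\zeta D)^2,\qquad\mathbb Ez^*\delta=\frac{\mathbb E\zeta D}k\,I.\tag{15}$$

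## 4. Recovery: proof of Theorem 1(a)

Let $\mathcal T$ be the space of Hermitian matrices whose lower right $N\times N$ block vanishes. Its real dimension is at most $kn$.

**Lemma 9.** If $\alpha>2k$, there is $c_1>0$ such that whp $\|\mathcal A(H)\|_1\ge c_1m\|H\|_F$ for all $H\in\mathcal T$.

*Proof.* The Carbery–Wright inequality [15] states that a nonzero real polynomial $f$ of degree at most two in Gaussian variables satisfies $\mathbb P(|f|\le h\|f\|_2)\le C\sqrt h$.

If $\|H\|_F=1$, then $\mathbb E(a_iHa_i^*)^2\ge1$. Thus $\mathbb Ee^{-|a_iHa_i^*|/h}\le C\sqrt h$, and
$$\mathbb P(\|\mathcal A(H)\|_1\le hm)\le(C\sqrt h)^m .$$
Whp $\|\mathcal A(H)\|_1\le\|A\|^2\|H\|_*\le Lm\|H\|_F$ on $\mathcal T$, for a constant $L$. The unit sphere of $\mathcal T$ has an $h/(2L)$-net of size at most $(6L/h)^{kn}$. Since $\alpha>2k$, the union bound tends to zero for small fixed $h$. ∎

We may discard measurements. It therefore suffices to prove (a) for values $\alpha>\alpha_\bullet$ arbitrarily close to $\alpha_\bullet$.

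**Step 1: a multiplier with slack.** Let $\lambda_*=1/R-1$ and $\theta$ come from Lemma 4, and let $t$ come from Lemma 5. Put
$$\bar\lambda=\mathbb E[\lambda_*\mid\chi],\qquad\lambda_\varepsilon=(1-\varepsilon)\lambda_*+\varepsilon\bar\lambda,\qquad0<\varepsilon<\tfrac12 .$$
Both functions have the same $\theta$ as $\lambda_*$. By concavity and Jensen's inequality, $\Gamma_2(\bar\lambda)\ge\gamma$ and $\Gamma_2(\lambda_\varepsilon)\ge\gamma$. In particular $\bar\lambda\not\equiv0$, so
$$\Gamma_1(\lambda_\varepsilon)=\frac{(1-\varepsilon)^2(\mathbb E\chi\lambda_*\zeta)^2}{(1-\varepsilon)^2\,\mathbb E\chi^2(\lambda_*-\bar\lambda)^2+\mathbb E\chi^2\bar\lambda^2}<\gamma .$$

For a large constant $M$ define
$$\lambda=\min(\lambda_\varepsilon,M)+\mathbb E\chi^2(\lambda_\varepsilon-M)_+,\qquad\alpha=\frac k{\Gamma_1(\lambda)},\qquad D=-\frac{\mathbb E\chi\lambda\zeta}{\mathbb E\chi^2\lambda^2}\,\chi\lambda .$$
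This $\lambda$ is bounded and has the same $\theta$. It satisfies $0<(1+\lambda)^{-1}\le2R+1$ and $|\partial_\zeta\lambda|\le|\partial_\zeta\lambda_*|$. As $M\to\infty$ and then $\varepsilon\to0$, we have $\chi\lambda\to\chi\lambda_*$ in $L^2$, and the coefficient in $D$ tends to $\nu/\rho$.

Choose $\varepsilon$ small and then $M$ large. Then $\alpha$ exceeds $\alpha_\bullet$ by as little as we wish. By dominated convergence, (10) holds for $\phi=\lambda/(1+\lambda)$. Using also (9),

$$\sigma:=\theta+\mathbb E\phi-\frac1\alpha>0,\qquad\mathbb ED^2=-\mathbb E\zeta D=\frac k\alpha,\qquad\mathbb E(\partial_\zeta D)^2<\frac k\alpha.\tag{16}$$

**Step 2: the certificate.** Apply Lemma 7 to $\delta=\hat qD/\sqrt\beta$, for which $s=1$, and then apply Lemma 6. Evaluate $\lambda$ row by row, with $z=\mathsf zB$, and set
$$S=\theta I+\frac1mA^*\Lambda A .$$
The constants below do not depend on $\eta$ or on the scheme.

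The upper left block of $S$ tends to $(\theta+\mathbb E\chi^2\lambda)I=0$.

The function $\delta$ is a fixed positive multiple of $\lambda q$. So the lower left block is a fixed multiple of $G^*\boldsymbol\delta/m$, where $\boldsymbol\delta$ is $\delta$ evaluated row by row. Whp $\|P\boldsymbol\delta\|_F\le2\eta\sqrt m$. By (14), (15) and (16), whp
$$\frac1mG^*\boldsymbol\delta=U\,\mathbb E\big[(\mathsf z+\alpha^{-1/2}\mathsf f)^*\delta\big]+O(\eta)=U\Big(-\frac B\alpha+\frac B\alpha\Big)+O(\eta)=O(\eta).$$
Here we used $\mathbb E\mathsf z^*\delta=B\,\mathbb Ez^*\delta$ and $(\mathbb E\mathsf f^*\mathsf f)B=B$. The second identity holds because $B$ vanishes at fresh steps. Thus the projection of $S$ on $\mathcal T$ has $\|S_{\mathcal T}\|_F\le C\eta$ whp.

**Step 3: positivity.** Given $w\in\mathbb F^N$, put $b=U^*w$, $v=B^*b$ and $x=-tv/\sqrt k$. Then $\mathsf zb$ is the sum of $zv$ and a centered Gaussian of variance $|b|^2-|v|^2$ that is independent of $(q,z)$. By unitary invariance,
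$$\mathbb E\,\phi\,|qx+zv|^2=\frac{|v|^2}r\,\mathbb E\,\phi\,\Big|z-\frac{tq}{\sqrt k}\Big|^2=\frac{|v|^2}k\,\mathbb E\,\phi\big((\zeta-t\chi)^2+k-1\big).$$
Lemma 8 now gives, uniformly in $w$,
$$\binom xw^*S\binom xw\ge(\sigma-o_{\mathbb P}(1))|w|^2+\frac{|v|^2}k\Big[\theta t^2+\mathbb E\phi\big((\zeta-t\chi)^2-1\big)\Big].$$
The bracket is positive by (10). Replacing $x$ by $0$ changes the left side by at most $C\eta|w|^2$. So for small $\eta$, the lower right block of $S$ is whp at least $(\sigma/2)I$.

**Step 4: stability.** Let $X\succeq0$ and write $H=X-X_0=H_{\mathcal T}+H_\perp$. Then $H_\perp\succeq0$. Put $e=\|\mathcal A(H)\|_1/m$. Lemma 9 applies by Theorem 2. With $\|\mathcal A(H_\perp)\|_1\le\|A\|^2\operatorname{tr}H_\perp$, it gives
$$\|H_{\mathcal T}\|_F\le C(e+\operatorname{tr}H_\perp).$$
Since $\lambda$ is bounded,
$$\frac\sigma2\operatorname{tr}H_\perp-C\eta\|H_{\mathcal T}\|_F\le\langle S,H\rangle\le\theta\operatorname{tr}H+Ce .$$
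For small $\eta$, these inequalities yield
$$\|H\|_*\le\operatorname{tr}H_\perp+\sqrt{2r}\,\|H_{\mathcal T}\|_F\le C\big(e+\theta(\operatorname{tr}H)_+\big).$$
For (fe) we have $\theta=0$. This proves (a). ∎

## 5. Failure: proof of Theorem 1(b)

Two lemmas turn approximate feasibility into exact feasibility. The first uses the truncation iteration of Lyubarskii and Vershynin [16].

**Lemma 10.** There are $\varepsilon_0,C>0$ such that whp the following holds. For every $l$, every $E\in\mathbb F^{m\times l}$ and every set $\mathcal I$ of at most $\varepsilon_0m$ rows, there is $W\in\mathbb F^{N\times l}$ with
$$\|W\|_F+\max_i|g_iW-E_i|\le\frac{C\|E\|_F}{\sqrt m},\qquad g_iW=E_i\quad(i\in\mathcal I).$$

*Proof.* Let $h=\lceil\varepsilon_0m\rceil$. For small $\varepsilon_0$ we have $h\le N/2$. Gaussian singular value bounds and a union bound give, whp, $\|G_SG_S^*/N-I\|\le1/4$ for all row sets with $|S|\le3h$.

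Let $S$ consist of $\mathcal I$ and the $h$ largest rows of $E$. Put $W_1=G_S^*(G_SG_S^*)^{-1}E_S$, so that $\|W_1\|_F\le2\|E\|_F/\sqrt N$. Let $E'$ be the restriction of $-GW_1$ to its $h$ largest rows outside $S$. Then $\|E'\|_F\le\|E\|_F/3$.

The remainder $E-GW_1-E'$ vanishes on $\mathcal I$, and its rows have norm at most $2\|E\|_F/\sqrt h$. Repeat with $E'$ in place of $E$, and sum the geometric series. ∎

**Lemma 11.** Let $g_i$ be $O(N)$ independent standard Gaussian rows in $\mathbb F^N$. Whp, for every real vector $e$ there is a Hermitian $Y$ with $g_iYg_i^*=e_i$ for all $i$ and $\|Y\|\le C\|e\|_\infty/N$.

*Proof.* Let $\hat g_i=g_i/|g_i|$. Define $\mathcal E_{ij}=|\hat g_i\hat g_j^*|^2-1/N$ for $i\ne j$, and $\mathcal E_{ii}=0$. Whp $|g_i|^2\ge N/2$ for all $i$, and $\|\sum\hat g_j^*\hat g_j\|\le C$. Hence $\|\mathcal E\|_{\infty\to\infty}\le C$.

Moments of the uniform law on the sphere give $\mathbb E\mathcal E_{12}^4=O(N^{-4})$ and
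$$\mathbb E[\mathcal E_{12}\mathcal E_{23}\mid\hat g_1,\hat g_3]=c_N\mathcal E_{13},\qquad c_N=O(N^{-2}).$$
In $\mathbb E\operatorname{tr}\mathcal E^4$, the terms with four distinct indices therefore total $O(N^{-2})$, and the others total $O(N^{-1})$. So whp $\|\mathcal E\|\le N^{-1/5}$, and
$$\|\mathcal E^j\|_{\infty\to\infty}\le\min\{C^j,\ CN^{1/2-j/5}\}.$$

By the Neumann series, $(1-1/N)I+\mathcal E$ has bounded inverse on $\ell^\infty$. Let $x$ be the image of $(e_i/|g_i|^2)_i$ under this inverse, and take $Y=\sum_jx_j(\hat g_j^*\hat g_j-I/N)$. ∎

Now fix $\alpha<\alpha_\bullet$ and take the optimizer from Lemma 4.

**Step 1: truncation.** Put $\kappa=\frac\rho2\sqrt{\beta/r}$ and
$$\delta_0=\frac{\hat q\,d}{\rho\sqrt\beta},\qquad v_0(q,z)=\frac c{2r}\,q+\kappa(z+\delta_0).$$
Then $2\operatorname{Re}(v_0q^*)=R^2>0$. By (5), (9) and (15), $\delta_0$ satisfies the hypotheses of Lemma 7 with $s,s'<1$. Also $\alpha\,\mathbb E(R-1)^2<1$.

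Call $q$ *bad* if $\chi\notin[\varepsilon,1/\varepsilon]$, and set $v=0$ for bad $q$. Otherwise let $v$ be the Euclidean projection of $v_0$ on the convex set
$$\{v:\ 2\operatorname{Re}(vq^*)\ge\varepsilon,\ |v|\le1/\varepsilon\}.$$
Define the equivariant map $\delta$ and the bounded function $R_\varepsilon$ by
$$v=\frac{c+\varepsilon}{2r}\,q+\kappa(z+\delta),\qquad R_\varepsilon=\big(2\operatorname{Re}(vq^*)-\varepsilon/2\big)_+^{1/2}.$$

Near any fixed $(q,z)$ with $q\ne0$, we have $v=v_0$ once $\varepsilon$ is small. Projection is 1-Lipschitz, and $|v|\le|v_0|+1$. By dominated convergence, $\delta\to\delta_0$, $\partial_z\delta\to\partial_z\delta_0$ and $R_\varepsilon\to R$ in $L^2$ as $\varepsilon\to0$.

Fix $\varepsilon$ so small that Lemma 7 applies to $\delta$, that $\mathbb P(q\text{ is bad})<\varepsilon_0$, and that
$$\varrho:=\sqrt\alpha\,\|R_\varepsilon-1\|_2\in(0,1).$$
Constants below may depend on $\varepsilon$, but not on the accuracy $\eta$.

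**Step 2: an approximate solution.** Take the scheme and the matrix $B$ from Lemma 7, and evaluate $v$ and $R_\varepsilon$ at $z=\mathsf zB$.

Append $l$ blocks of $L$ steps each. The first step of a block is fresh. The later steps are
$$f_{j+1}=\frac{(R_\varepsilon-1)\,z_j}{\|R_\varepsilon-1\|_2}.$$
This is a scheme, because $f_{j+1}$ has norm one and is odd in $z_j$, on which no earlier function depends.

Number the steps of one block $1,\dots,L$, and let $b$ be the unit vector supported on that block with $b_j\propto\varrho^j$. Then
$$(\mathsf z+\alpha^{-1/2}\mathsf f)\,b=R_\varepsilon\,\mathsf zb-(R_\varepsilon-1)b_Lz_L .$$
The last term tends to $0$ in $L^2$ as $L\to\infty$. The variables $\mathsf zb$ of the $l$ blocks are independent standard Gaussians.

Let $B'$ have these $l$ vectors, divided by $\sqrt l$, as columns. Then $\|B'\|_F=1$. For $l$ and $L$ large, $|(\mathsf z+\alpha^{-1/2}\mathsf f)B'|$ is within $\eta$ of $R_\varepsilon$ in $L^2$.

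Apply Lemma 6 to the enlarged scheme. Let $v_i,R_i$ be the values of $v,R_\varepsilon$ on row $i$, and set
$$V=\begin{pmatrix}\frac{c+\varepsilon}{2r}I_r\\ \kappa UB\end{pmatrix},\qquad W=UB'.$$
By (14) and the law of large numbers, whp
$$\frac1m\sum_i|a_iV-v_i|^2+\frac1m\sum_i\big(|g_iW|-R_i\big)^2\le C\eta^2 .$$

Let $\mathcal I$ be the set of bad rows, so that $|\mathcal I|\le\varepsilon_0m$ whp. By Lemma 10 we can change $W$ and the lower block of $V$ by $O(\eta)$ in Frobenius norm so that

$$\max_i|a_iV-v_i|+\max_i\big||g_iW|-R_i\big|\le C\eta,\qquad a_iV=0,\ \ g_iW=0\quad(i\in\mathcal I).\tag{17}$$

For $W$, the target in row $i$ is a nearest vector of length $R_i$.

**Step 3: an exact solution.** Let $\Pi$ be the projection on $\{w\in\mathbb F^N:g_iw=0\text{ for }i\in\mathcal I\}$, and let $N'\ge N/2$ be its rank. Given $Q$ and the bad rows, the vectors $g_i\Pi$ with $i\notin\mathcal I$ are independent standard Gaussians in dimension $N'$.

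Let $E=\binom{I_r}0$ and $s=\eta\lambda_r(X_0)$. For a Hermitian matrix $Y=\Pi Y\Pi$, define
$$X=\big(E\Sigma^{1/2}-sV\Sigma^{-1/2}\big)\big(E\Sigma^{1/2}-sV\Sigma^{-1/2}\big)^*+s\Big[0\oplus\Big(WW^*+\frac\varepsilon{2N'}\Pi+Y\Big)\Big].$$
Then $a_i(X-X_0)a_i^*=s(g_iYg_i^*-e_i)$, where
$$e_i=2\operatorname{Re}(a_iVq_i^*)-s|a_iV\Sigma^{-1/2}|^2-|g_iW|^2-\frac\varepsilon{2N'}|g_i\Pi|^2 .$$

On bad rows, $e_i=0=g_iYg_i^*$. On the other rows, $q_i,v_i,R_i$ are bounded and $2\operatorname{Re}(v_iq_i^*)=R_i^2+\varepsilon/2$. Whp $|g_i\Pi|^2/N'=1+o(1)$ uniformly on these rows. So (17) gives $\|e\|_\infty\le C\eta$.

Lemma 11 holds for all right-hand sides simultaneously. Applied in the range of $\Pi$, it gives $Y$ with $\|Y\|\le C\eta/N'$ and $\mathcal A(X)=\mathcal A(X_0)$. For small $\eta$ we have $\frac\varepsilon{2N'}\Pi+Y\succeq0$, so $X\succeq0$.

**Step 4: the error.** The upper left block of $X-X_0$ is
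$$-s\Big(\frac{c+\varepsilon}rI+O(\eta)\Big),$$
and $c>0$ by (6). Fixing $\eta$ small proves (b) for (fe).

For (tr) we have $c=1$, so for small $\eta$
$$\operatorname{tr}X-\operatorname{tr}X_0=s\Big(-(1+\varepsilon)+1+\frac\varepsilon2+O(\eta)\Big)\le-\frac{s\varepsilon}4 .$$
Every minimizer $\hat X$ is positive semidefinite and has trace at most $\operatorname{tr}X$. Its upper left block therefore has trace at most $\operatorname{tr}\Sigma-s\varepsilon/4$. Hence
$$\|\hat X-X_0\|\ge\frac{\eta\varepsilon}{4r}\,\lambda_r(X_0).$$
This completes the proof of Theorem 1. ∎

## References

1. O. Dhifallah, C. Thrampoulidis, Y. M. Lu. Phase retrieval via polytope optimization: geometry, phase transitions, and new algorithms. arXiv:1805.09555.
2. E. Candès, T. Strohmer, V. Voroninski. PhaseLift: exact and stable signal recovery from magnitude measurements via convex programming. *Comm. Pure Appl. Math.* 66 (2013).
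3. L. Demanet, P. Hand. Stable optimizationless recovery from phaseless linear measurements. arXiv:1208.1803.
4. E. Candès, X. Li. Solving quadratic equations via PhaseLift when there are about as many equations as unknowns. arXiv:1208.6247.
5. R. Kueng, H. Rauhut, U. Terstiege. Low rank matrix recovery from rank one measurements. *Appl. Comput. Harmon. Anal.* 42 (2017).
6. D. Amelunxen, M. Lotz, M. McCoy, J. Tropp. Living on the edge: phase transitions in convex programs with random data. *Inf. Inference* 3 (2014).
7. T. Misiakiewicz, G. G. Wen. The sharp SAT/UNSAT phase transition in random ellipsoid fitting. arXiv:2608.10184.
8. E. Abbasi, F. Salehi, B. Hassibi. Universality in learning from linear measurements. NeurIPS 2019; arXiv:1906.08396.
9. S. Sarao Mannelli, E. Vanden-Eijnden, L. Zdeborová. Optimization and generalization of shallow neural networks with quadratic activation functions. NeurIPS 2020; arXiv:2006.15459.
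10. E. Bolthausen. An iterative construction of solutions of the TAP equations for the Sherrington–Kirkpatrick model. *Comm. Math. Phys.* 325 (2014).
11. Y. M. Lu. Householder Dice: a matrix-free algorithm for simulating dynamics on Gaussian and random orthogonal ensembles. *IEEE Trans. Inf. Theory* 67 (2021).
12. A. Montanari, K. Zhou. Which exceptional low-dimensional projections of a Gaussian point cloud can be found in polynomial time? Preprint, 2024.
13. M. Celentano. Sudakov–Fernique post-AMP, and a new proof of the local convexity of the TAP free energy. *Ann. Probab.* 52 (2024).
14. A. Bandeira, M. Boedihardjo, R. van Handel. Matrix concentration inequalities and free probability. *Invent. Math.* 234 (2023); arXiv:2108.06312.
15. A. Carbery, J. Wright. Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$. *Math. Res. Lett.* 8 (2001).
16. Y. Lyubarskii, R. Vershynin. Uncertainty principles and vector quantization. *IEEE Trans. Inf. Theory* 56 (2010).
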